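\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm,includehead]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cory}[equation]{Corollary}
\newtheorem{propn}[equation]{Proposition}

\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F_2}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\B{\mathcal B}
\newcommand\ii{\mathrm i}
\newcommand\e{\mathbf e}
\newcommand\ep\varepsilon
\newcommand\la\lambda
\newcommand\La\Lambda
\newcommand\sss{\mathfrak S_}
\newcommand\aaa{\mathfrak A_}
\newcommand\hsss{\hat{\mathfrak S}_}
\newcommand\haaa{\hat{\mathfrak A}_}
\newcommand\ip[2]{\langle#1,#2\rangle}
\newcommand\codim{\operatorname{codim}}

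\begin{document}

\title{The minima of the globally irreducible basic spin lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gow used basic spin representations to construct an infinite family of even unimodular lattices that remain absolutely irreducible modulo every prime. By the classification of Fayers and Morotti, the symmetric and alternating groups and their double covers have only finitely many other such lattices of rank greater than $1$. We prove that a lattice of rank $N$ in Gow's family has minimum $N^{1/2}(\log N)^{1/2+o(1)}$. In particular the Hermite invariants of these lattices exceed those of the Barnes--Wall lattices by an unbounded factor. For the proof we establish an inverse theorem for short vectors in Barnes--Wall lattices, and an almost optimal lower bound for the norm of a Barnes--Wall vector which is an eigenvector of a sum of anticommuting Pauli operators.
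\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group and $\La$ a $\Z G$-lattice of rank $N>1$. We say that $\La$ satisfies \emph{Thompson's condition} if $\La/p\La$ is absolutely irreducible for every prime $p$. Thompson \cite{th} observed that the invariant inner product on such a lattice can be scaled to be even and unimodular, and we always use this scaling. Examples are $E_8$, the Leech lattice and the Thompson--Smith lattice. Gross \cite{gr} extended the condition to his notion of a globally irreducible representation, which was then investigated by Tiep \cite{t1,t2}. A principal reason for seeking these representations is that they produce lattices with large \emph{minimum}, that is, with a large least value $\min\La$ of $(x,x)$ for $0\ne x\in\La$.

Gow \cite{gow} found infinitely many lattices satisfying Thompson's condition for the double covers $\hsss n^\pm$ and $\haaa n$ of the symmetric and alternating groups. The work of Kleshchev and Premet, Tiep, and Fayers and Morotti shows that for large $n$ these groups have no others. We use the sign convention of \cite{fm}.

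\begin{thm}[\cite{gow,kp,t1,fm}]\label{classn}
Suppose $n\ge16$ and $G$ is one of $\sss n$, $\aaa n$, $\hsss n^\pm$, $\haaa n$. There is a $\Z G$-lattice satisfying Thompson's condition if and only if one of the following holds:
\begin{enumerate}
\item $G=\haaa n$ and $n=m^2$ with $m$ odd;
\item $G=\hsss n^+$ and $n=2m^2$ with $m$ even;
\item $G=\hsss n^-$ and $n=2m^2$ with $m$ odd.
\end{enumerate}
Such a lattice affords a basic spin representation, and has rank $N=2^{\lfloor n/2\rfloor-1}$.
\end{thm}

We call these lattices \emph{Gow lattices}. The classification leaves the question of how large their minima are, and to our knowledge their rate of growth has not been determined. The natural comparison is with the Barnes--Wall lattice of the same rank \cite{bw}, which has minimum $\sqrt{N/2}$ when scaled to have determinant $1$. The order $\sqrt N$ also appears for the unimodular lattices that Griess \cite{gri} derives from the Barnes--Wall lattices, and in the lower bounds obtained from spherical designs \cite{lst}. Our main result shows that Gow lattices have minima of larger order.

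\begin{thm}\label{main}
Let $\ep>0$. If $n$ is sufficiently large and $\La$ is a Gow lattice of rank $N$ for $\haaa n$ or $\hsss n^\pm$, then
\[
n^{1/2-\ep}\sqrt N\ \le\ \min\La\ \le\ 16\,n^{1/2}\sqrt N.
\]
In particular $\min\La=N^{1/2}(\log N)^{1/2+o(1)}$ as $N\to\infty$.
\end{thm}

The theorem is asymptotic, and does not give the exact minimum of any individual lattice. Nor does it give record sphere packings, since much denser lattices are known to exist if no symmetry is required.

To prove the lower bound we embed a multiple of $\La$ in the complex Barnes--Wall lattice $\B_k\subset\C^{2^k}$, which we scale to have minimum $1$, and apply the following theorem. The terminology is explained in Section~\ref{back}.

\begin{thm}\label{maineig}
Let $\ep>0$, and let $n$ be sufficiently large in terms of $\ep$. Suppose $P_1,\dots,P_n,P,P'$ are Pauli operators on $\C^{2^k}$, with $P_1,\dots,P_n$ pairwise anticommuting, and $\alpha,\alpha'$ are complex numbers of absolute value at most $n$. If $0\ne v\in\B_k$ and
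\[
(P_1+\dots+P_n)v=(\alpha P+\alpha'P')v,
\]
then $\|v\|^2\ge n^{1-\ep}$.
\end{thm}

The exponent cannot exceed $1$. Indeed, if $n=m^2$ and $\sigma$ is a minimal vector, then $(m+P_1+\dots+P_n)\sigma$ lies in the $m$-eigenspace of $P_1+\dots+P_n$, has squared length at most $4n$, and is non-zero for some $\sigma$.

The minimal vectors of $\B_k$ are the stabiliser states of quantum information theory \cite{ks}. The norms below twice the minimum are studied in \cite{chhy}, and Kalra and Sinha \cite{kas} use the Barnes--Wall norm to measure the complexity of a quantum state. We need information about vectors whose norm is a power of $k$, and this comes from the next result.

\begin{thm}\label{maininv}
There is an absolute constant $c_0$ with the following property. If $0\ne v\in\B_k$ and $t=\|v\|^2$, then there is a stabiliser vector $\sigma$ with $|\ip\sigma v|^2\ge(2t)^{-c_0t}\|v\|^2$.
\end{thm}

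We prove Theorem~\ref{maininv} in Section~\ref{invsec}. The next two sections concern the probability distribution $|v(x)|^2/\|v\|^2$ on $\F^k$ and the distributions obtained from it by conditioning and projecting. In Section~\ref{minorsec} we show that if $v$ is short, none of these can give appreciable mass to each vector in a large basis. In Section~\ref{consec} we give conditions which produce such a distribution. In Section~\ref{proofsec} we verify these conditions using Theorem~\ref{maininv}, and deduce Theorems~\ref{maineig} and~\ref{main}.

\section{Background}\label{back}

We write $[D]=\{1,\dots,D\}$, and $\e_1,\dots,\e_D$ for the standard basis of $\F^D$. The constants implied by the notation $O(\,\cdot\,)$ are absolute in Sections~\ref{invsec} and~\ref{minorsec}.

\subsection{Pauli operators and Barnes--Wall lattices}

We regard $\C^{2^k}=(\C^2)^{\otimes k}$ as the space of functions on $\F^k$, with orthonormal basis consisting of the delta functions $\delta_x$. For $a,b\in\F^k$ define
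\[
(W_{a,b}v)(x)=(-1)^{b\cdot x}v(x+a).
\]
A \emph{Pauli operator} is a Hermitian operator of the form $\ii^cW_{a,b}$ with $c\in\Z$, and we call $a$ its \emph{shift}. Every Pauli operator has square $1$.

Let $\varpi=1+\ii$. The \emph{Clifford group} is generated by the affine permutations of $\F^k$ together with the matrices $\left(\begin{smallmatrix}1&0\\0&\ii\end{smallmatrix}\right)$ and $\varpi^{-1}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ acting on single tensor factors. It consists of unitary operators, is closed under complex conjugation, and permutes the Pauli operators by conjugation. A \emph{stabiliser vector} is an image of $\delta_0$ under this group.

The \emph{Barnes--Wall lattice} is the $\Z[\ii]$-lattice $\B_k=\B_1^{\otimes k}$, where $\B_1$ has basis $\delta_0$, $(\delta_0+\delta_1)/\varpi$. The following facts are well known; see \cite{nrs,ks}, or \cite{kas} for our scaling.

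\begin{propn}\label{bwfacts}
$\B_k$ is stable under the Clifford group and under complex conjugation. Its Hermitian dual is $\varpi^k\B_k$, and $\|v\|\ge1$ for $0\ne v\in\B_k$.
\end{propn}

In particular there is a well-defined Barnes--Wall lattice $\B(Y)$ of functions on any finite affine space $Y$ over $\F$.

\begin{lemma}\label{bwops}
Suppose $v\in\B_k$.
\begin{enumerate}
\item If $P$ is a Pauli operator, then $Pv-v\in\varpi\B_k$.
\item If $Q:\F^k\to\F$ has degree at most $2$, then $(-1)^Qv\in\B_k$.
\item If $Y$ is an affine subspace of $\F^k$, then $\varpi^{\codim Y}v|_Y\in\B(Y)$.
\item If $\phi:\F^k\to\F^D$ is affine, then the function $z\mapsto\sum_{\phi(x)=z}v(x)$ lies in $\B_D$. Here $\B_0=\Z[\ii]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is checked on the basis of $\B_1$, and then follows for tensor products because $\ii\equiv1\pmod\varpi$. For (2) it is enough to take $Q$ to be a monomial, and to check on the basis of $\B_1$ or $\B_2$. For the remaining parts, the functionals $v\mapsto\varpi v(0)$ and $v\mapsto v(0)+v(1)$ map $\B_1$ into $\Z[\ii]$, and $\delta_0\in\B_1$. After affine changes of coordinates, the maps in (3) and (4) are tensor products of these functionals, identity maps and maps $1\mapsto\delta_0$.
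\end{proof}

\subsection{Correlation with stabiliser vectors}

For a unit vector $v\in\C^{2^k}$ and $\zeta=(a,b)\in\F^{2k}$ put $q(\zeta)=|\ip v{W_\zeta v}|^2$, and define $\eta(v)=2^{-k}\sum_\zeta q(\zeta)^2$. The $W_\zeta$ form an orthogonal basis of the matrix algebra, so
\begin{equation}\label{qsum}
0\le q(\zeta)\le1,\qquad\sum_\zeta q(\zeta)=2^k.
\end{equation}
We shall use the following theorem of Bao, van Dordrecht and Helsen. It builds on work of Arunachalam and Dutt, and depends on the polynomial Freiman--Ruzsa theorem \cite{ggmt}.

\begin{thm}[\cite{bdh}]\label{bdh}
There is an absolute constant $c_1>0$ such that for every unit vector $v\in\C^{2^k}$ there is a stabiliser vector $\sigma$ with $|\ip\sigma v|^2\ge c_1\eta(v)^{224}$.
\end{thm}

In \cite{bdh} the bound is given as $c_1\gamma^{112}$, for a quantity $\gamma$ which is recorded there to satisfy $\gamma\ge\eta(v)^2$.

\section{Short vectors in Barnes--Wall lattices}\label{invsec}

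In this section we prove Theorem~\ref{maininv}. We attach to a real unit vector $v$ a random variable which avoids a punctured neighbourhood of $0$ when a small multiple of $v$ lies in $\B_k$, and has nearly Gaussian moments when $\eta(v)$ is very small. Until the last subsection, $v$ is a fixed real unit vector and $\eta=\eta(v)$.

\subsection{Moments and self-dual codes}

Choose a random integer $c\ge0$, with probability proportional to $2^c\prod_{j=1}^c(2^j-1)^{-1}$; this is the distribution that appears in \cite{pr}. Euler's identity $\sum_cz^c\prod_{j=1}^c(2^j-1)^{-1}=\prod_{j\ge1}(1+2^{-j}z)$ gives
\begin{equation}\label{euler}
\E\,2^{cs}=\prod_{j=1}^s(2^j+1)\qquad(s=0,1,2,\dots).
\end{equation}
Let $Y\subseteq\F^k$ be the common zero set (possibly empty) of $c$ independent uniformly random affine functions, and let $Q$ be an independent uniformly random function of degree at most $2$. Put
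\[
\xi=2^{c/2}\sum_{x\in Y}(-1)^{Q(x)}v(x).
\]
By Lemma~\ref{bwops}(2--4),
\begin{equation}\label{gap}
\text{if $t>0$ and $\sqrt t\,v\in\B_k$, then every value of $\xi$ satisfies $\xi=0$ or $\xi^2\ge1/t$.}
\end{equation}

Given a tuple $\mathbf x=(x_1,\dots,x_{2h})$ of points of $\F^k$, let $C_{\mathbf x}\le\F^{2h}$ be the code consisting of the words $(\ell(x_1),\dots,\ell(x_{2h}))$ for affine functions $\ell$. For a self-dual code $C\le\F^{2h}$ define
\[
a_C=\sum_{\mathbf x\,:\,C_{\mathbf x}\le C}v(x_1)\cdots v(x_{2h}).
\]
The next lemma is a form of the description of Clifford invariants by self-dual codes \cite{nrs}.

\begin{lemma}\label{moments}
$\E\,\xi^{2h}=\sum_Ca_C$, summing over the self-dual codes $C\le\F^{2h}$.
\end{lemma}

\begin{proof}
Expand $\xi^{2h}$ as a sum over tuples $\mathbf x$, and let $d=\dim C_{\mathbf x}$. Products of two affine functions span the functions of degree at most $2$. So the mean of $(-1)^{Q(x_1)+\dots+Q(x_{2h})}$ is $1$ if $C_{\mathbf x}$ is self-orthogonal, and $0$ otherwise. Given $c$, all the $x_j$ lie in $Y$ with probability $2^{-cd}$. By \eqref{euler}, a tuple with $C_{\mathbf x}$ self-orthogonal therefore has coefficient $\prod_{j=1}^{h-d}(2^j+1)$. Since $C_{\mathbf x}$ contains the all-ones word, $C_{\mathbf x}^\perp/C_{\mathbf x}$ is a symplectic space of dimension $2(h-d)$. The product counts its Lagrangian subspaces, and these correspond to the self-dual codes containing $C_{\mathbf x}$.
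\end{proof}

\subsection{The contribution of a code}

An \emph{information set} of a code is a set of coordinates onto which it projects bijectively. For each self-dual code $C\le\F^{2h}$ fix an information set, and list these coordinates first. Then $C=\{(w,Ow)\mid w\in\F^h\}$ for an $h\times h$ matrix $O$ over $\F$ with $O^{\mathsf T}O=1$. For $S\subseteq[h]$ let $\Delta_S$ be the diagonal matrix projecting $\F^h$ onto $\F^S$.

\begin{lemma}\label{onecode}
For every $S\subseteq[h]$ there are $I\subseteq[h]$ and an integer $\rho\ge0$ such that $\Delta_SO-O\Delta_I$ has rank at most $2\rho$ and $|a_C|\le\eta^{\rho/4}$.
\end{lemma}

\begin{proof}
Let $R=O^{\mathsf T}\F^S$, let $I$ be an information set of $R$, and let $\rho$ be the dimension of the projection of $R$ to the coordinates outside $I$. Then $R\cap\F^I$ has codimension $\rho$ in $R$, and $R^\perp\cap\F^{[h]\setminus I}=(R+\F^I)^\perp$ has codimension $\rho$ in $R^\perp$. The matrix $O^{\mathsf T}\Delta_SO$ is the projection onto $R$ along $R^\perp$, so it agrees with $\Delta_I$ on both these subspaces. This gives the bound on the rank.

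Let $\psi=v^{\otimes h}$, and define $\psi'(\mathbf x)=\psi(O^{-1}\mathbf x)$ for $\mathbf x\in(\F^k)^h$, so that $a_C=\ip\psi{\psi'}$. Regard $\psi'$ as a matrix $\Psi$ with rows indexed by $(\F^k)^S$ and columns by $(\F^k)^{[h]\setminus S}$. As $\psi$ is a tensor product of unit vectors, $|a_C|$ is at most the operator norm of $\Psi$, and hence $|a_C|^4\le\operatorname{tr}((\Psi\Psi^*)^2)$.

Since $O^{-1}=O^{\mathsf T}$, for $\boldsymbol\zeta\in(\F^{2k})^h$ we have
\[
|\ip{\psi'}{(W_{\zeta_1}\otimes\dots\otimes W_{\zeta_h})\psi'}|^2=\prod_{j=1}^hq((O^{\mathsf T}\boldsymbol\zeta)_j).
\]
Expanding $\Psi\Psi^*$ in the orthogonal basis of operators $\bigotimes_{j\in S}W_{\zeta_j}$, we get
\begin{equation}\label{purity}
\operatorname{tr}((\Psi\Psi^*)^2)=2^{-k|S|}\sum_{\boldsymbol\zeta\in R\otimes\F^{2k}}\ \prod_{j=1}^hq(\zeta_j).
\end{equation}
Choose a set $I_2$ of $\rho$ coordinates outside $I$ which are independent on $R$. Extend it to an information set $I_0\cup I_2$ of $R$ with $I_0\subseteq I$, and put $I_1=I\setminus I_0$. Then $|I_1|=\rho$. Discard the factors in \eqref{purity} with $j\notin I\cup I_2$, which are at most $1$. By the Cauchy--Schwarz inequality and \eqref{qsum}, the sum in \eqref{purity} is at most
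\[
\prod_{l=1}^2\Bigl(\sum_{\boldsymbol\zeta\in R\otimes\F^{2k}}\ \prod_{j\in I_0}q(\zeta_j)\prod_{j\in I_l}q(\zeta_j)^2\Bigr)^{1/2}=2^{k|S|}\eta^\rho.\qedhere
\]
\end{proof}

\begin{propn}\label{gauss}
Let $h\ge1$ and $l=\lceil\log_22h\rceil$, and put $\beta=2^{6hl}\eta^{1/4}$. If $\beta\le\frac12$, then $|\E\,\xi^{2h}-(2h-1)!!|\le2^{2h+1}\beta$.
\end{propn}

\begin{proof}
Fix subsets $S_1,\dots,S_l$ which separate the points of $[h]$. For each $C$, apply Lemma~\ref{onecode} to these subsets to obtain $I_1,\dots,I_l$ and $\rho_1,\dots,\rho_l$. Put $s(C)=\max_r\rho_r$, so that $|a_C|\le\eta^{s(C)/4}$.

The $(i,j)$-entry of $E_r=\Delta_{S_r}O-O\Delta_{I_r}$ is $O_{ij}$ if exactly one of the conditions $i\in S_r$ and $j\in I_r$ holds. For each $j$, this happens for some $r$ for all but at most one value of $i$. So $O$ is determined by the sets $I_r$, the matrices $E_r$ and at most $h$ further entries. There are at most $2^{4hs}$ matrices of size $h\times h$ and rank at most $2s$. Allowing for the choice of information set of $C$, the number of codes with $s(C)=s\ge1$ is at most $2^{2h}2^{hl+4hsl+h}\le2^{2h}2^{6hsl}$. The total contribution of these codes has absolute value at most $2^{2h}\sum_{s\ge1}\beta^s\le2^{2h+1}\beta$.

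If $s(C)=0$, then each column of $O$ has at most one non-zero entry, so $O$ is a permutation matrix. The codes for which $O$ is a permutation matrix are the $(2h-1)!!$ direct sums of repetition codes of length $2$, and each has $a_C=1$. All other codes are covered by the estimate above, so the result follows from Lemma~\ref{moments}.
\end{proof}

\subsection{Proof of the inverse theorem}

\begin{proof}[Proof of Theorem~\ref{maininv}]
One of the real vectors $v+\bar v$ and $\ii(v-\bar v)$ in $\B_k$ has squared length between $2t$ and $4t$. Its inner product with $\sigma$ has absolute value at most $|\ip\sigma v|+|\ip{\bar\sigma}v|$. So it is enough to treat real $v$. Define $\xi$ and $\eta$ using the unit vector $v/\sqrt t$.

Choose an odd integer $d$ with $30t+1\le d\le30t+3$. Let $\gamma$ be a standard Gaussian variable, and let $H$ be the monic Hermite polynomial of degree $d$, which is orthogonal to all polynomials of lower degree for the law of $\gamma$. It is proportional to
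\[
x-\tfrac{d-1}6x^3+\tfrac{(d-1)(d-3)}{120}x^5-\cdots,
\]
so its positive zeros $z_j$ satisfy $\sum z_j^{-2}=(d-1)/6$ and $\sum z_j^{-4}\ge(d-1)^2/90$. The least positive zero $z$ therefore satisfies $z^2\le15/(d-1)\le1/(2t)$. Put
\[
f(x)=\frac{H(x)}{x^2-z^2},\qquad F(x)=(x^2-t^{-1})f(x)^2.
\]
Since $f(0)=0$, \eqref{gap} gives $\E F(\xi)\ge0$. On the other hand $f$ is monic of degree $d-2$, so $\E H(\gamma)f(\gamma)=0$ and $\E f(\gamma)^2\ge(d-2)!\ge1$. Hence
\[
\E F(\gamma)=-(t^{-1}-z^2)\,\E f(\gamma)^2\le-\frac1{2t}.
\]
The polynomial $F$ is even and monic of degree $2d-2$, with all its zeros in $[-2\sqrt d,2\sqrt d]$, so its coefficients are bounded by $d^{O(d)}$. It follows that $|\E\,\xi^{2h}-\E\,\gamma^{2h}|\ge d^{-O(d)}$ for some $1\le h<d$. As $\E\,\gamma^{2h}=(2h-1)!!$, Proposition~\ref{gauss} gives $\eta\ge d^{-O(d)}$. Now apply Theorem~\ref{bdh}.
\end{proof}

\section{Minors of short vectors}\label{minorsec}

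Suppose $p$ is a probability distribution on a finite vector space over $\F$. A \emph{minor} of $p$ is a distribution obtained by conditioning $p$ on an affine subspace of positive mass and then taking the image under an affine map. A minor of a minor is a minor. For $0\ne v\in\C^{2^k}$ let $p_v$ be the distribution $p_v(x)=|v(x)|^2/\|v\|^2$. In this section we restrict the minors of $p_v$ when $v$ is a short vector in $\B_k$.

\subsection{Fourier coefficients of degree one}

For a function $g$ on $\{0,1\}^D$ write $\hat g(j)=\E\,g(x)(-1)^{x_j}$, where $x$ is uniformly distributed. The following bound is due, up to a constant factor, to Chattopadhyay, Hatami, Lovett and Tal \cite{chlt}. We include a proof by Smolensky's method \cite{smo}.

\begin{lemma}\label{smol}
If $g:\{0,1\}^D\to\{0,1\}$ has degree at most $d$ as a polynomial over $\F$, then $\sum_j|\hat g(j)|\le d$.
\end{lemma}

\begin{proof}
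After a translation we may assume that $\hat g(j)\ge0$ for all $j$. Let $A$ be the support of $g$, and write $|x|$ for the Hamming weight of $x$. Let $U_r$ be the space of functions $\F^D\to\F$ of degree at most $r$, and $b_r$ its dimension. Restriction maps $U_r$ bijectively onto the functions on any Hamming ball of radius $r$. Using the balls centred at the all-zeros and all-ones vectors, we get
\[
\dim gU_r\ge|\{x\in A:|x|\le r\}|,\qquad\dim(1+g)U_r\ge b_r-|\{x\in A:D-|x|\le r\}|.
\]
These two subspaces of $U_{r+d}$ intersect trivially, so
\[
|\{x\in A:|x|\le r\}|-|\{x\in A:D-|x|\le r\}|\le b_{r+d}-b_r.
\]
Summing over $0\le r\le D$ gives $2^D\sum_j\hat g(j)=\sum_{x\in A}(D-2|x|)\le d\,2^D$.
\end{proof}

\begin{lemma}\label{levelone}
If $w\in\B_D$ and $B\ge1$, then
\[
\sum_{j=1}^D|w(\e_j)|=O\bigl(B^2+\sqrt D\,\|w\|^{3/2}B^{-1/2}\bigr).
\]
\end{lemma}

\begin{proof}
Let $f(x)=\sum_zw(z)(-1)^{x\cdot z}$, so that $\hat f(j)=w(\e_j)$ and $\E|f|^2=\|w\|^2$. When $D=1$ this transform sends the basis of $\B_1$ to $1$ and $\bar\varpi(1-x)$. So in general $f$ is a $\Z[\ii]$-linear combination of the functions $\varpi^{|S|}x^S$, where $x^S=\prod_{j\in S}x_j$. It is enough to bound $\sum_j|\hat g(j)|$ when $g$ is the real or imaginary part of $f$. Then
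\[
g=\sum_Sc_S2^{\lfloor|S|/2\rfloor}x^S\quad\text{with }c_S\in\Z,\qquad\E g^2\le\|w\|^2.
\]
Let $g_s(x)\in\{0,1\}$ be the coefficient of $2^s$ in the $2$-adic expansion of $g(x)$. This is the coefficient of $T^{2^s}$ in
\[
(1+T)^{g(x)}=\prod_S\bigl(1+x^ST^{2^{\lfloor|S|/2\rfloor}}\bigr)^{c_S}\in\F[[T]].
\]
Since $|S|\le2\cdot2^{\lfloor|S|/2\rfloor}$, the function $g_s$ has degree at most $2^{s+1}$ over $\F$.

We may assume that $B=2^a$ with $a\ge0$ an integer. The residue of $g$ modulo $2B$ in the interval $[-B,B)$ is $g'=\sum_{s<a}2^sg_s-2^ag_a$, and Lemma~\ref{smol} gives $\sum_j|\widehat{g'}(j)|=O(B^2)$. The difference $g''=g-g'$ vanishes where $|g|<B$, and satisfies $|g''|\le2|g|$. So $\E|g''|^{4/3}=O(B^{-2/3}\|w\|^2)$. For suitable signs, H\"older's inequality now gives
\[
\sum_j|\widehat{g''}(j)|=\E\Bigl(g''(x)\sum_j\pm(-1)^{x_j}\Bigr)\le\bigl(\E|g''|^{4/3}\bigr)^{3/4}(3D^2)^{1/4}=O\bigl(\sqrt D\,\|w\|^{3/2}B^{-1/2}\bigr).\qedhere
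\]
\end{proof}

\subsection{Excluded minors}

\begin{propn}\label{flat}
Suppose $0\ne v\in\B_k$, and $\nu$ is a minor of $p_v$ on $\F^D$ with $\sum_j\sqrt{\nu(\e_j)}\ge\sqrt D/K$, where $K\ge1$. Then $D=O(K^{10}\|v\|^2)$.
\end{propn}

\begin{proof}
Let $\nu$ be defined by an affine subspace $Y$ and an affine map $\phi$, which we extend to $\F^k$. We first enlarge $Y$. Take the integer $c\ge0$ with $2^{-c}\le p_v(Y)<2^{1-c}$. If $\codim Y\le c$, put $Y'=Y$. Otherwise a random affine subspace of codimension $c$ containing $Y$ contains any given point outside $Y$ with probability at most $2^{-c}$, so we can choose one such subspace $Y'$ with $p_v(Y'\setminus Y)\le2^{-c}$. In both cases
\[
p_v(Y')\le2p_v(Y),\qquad2^{\codim Y'}p_v(Y')\le4.
\]
The minor $\nu'$ defined by $Y'$ and $\phi$ satisfies $\nu'\ge\nu/2$. The vector $v'=\varpi^{\codim Y'}v|_{Y'}$ lies in $\B(Y')$, and its squared length $t$ satisfies $1\le t\le4\|v\|^2$.

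Let $Q$ be a uniformly random function of degree at most $2$ on $Y'$, and put
\[
w(z)=\sum_{x\in Y',\ \phi(x)=z}(-1)^{Q(x)}v'(x).
\]
Then $w\in\B_D$ by Lemma~\ref{bwops}. The signs $(-1)^{Q(x)}$ are four-wise independent, so $\E|w(z)|^2=t\nu'(z)$ and $\E|w(z)|^4\le3(t\nu'(z))^2$. Hence $\E\|w\|^2=t$, and H\"older's inequality gives $\E|w(z)|\ge\sqrt{t\nu'(z)/3}$. Taking expectations in Lemma~\ref{levelone}, we obtain
\[
\sqrt{tD}/K=O\bigl(B^2+\sqrt D\,t^{3/4}B^{-1/2}\bigr)
\]
for every $B\ge1$. If $B$ is a large enough constant multiple of $K^2\sqrt t$, then the second term contributes at most half of the left-hand side. So $\sqrt{tD}/K=O(K^4t)$, as required.
\end{proof}

The next corollary allows the masses $\nu(\e_j)$ to be much smaller than $1/D$.

\begin{cory}\label{excl}
Suppose $0\ne v\in\B_k$, and $\nu$ is a minor of $p_v$ on $\F^D$ with $\nu(\e_j)\ge2^{-\la}$ for all $j$, where $\la\ge1$. Then $D=O(\la^{15}\|v\|^2)$.
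\end{cory}

\begin{proof}
We may assume $D\ge4$. For non-empty $S\subseteq[D]$ let $\omega(S)$ be the $\nu$-mass of the affine space of vectors of odd weight supported in $S$. Then $2^{-\la}\le\omega(S)\le1$. Choose $S$ to minimise $\omega(S)|S|^{-\la}$. Comparison with $[D]$ gives $|S|\ge D/2$, and comparison with $S\setminus\{j\}$ gives $\omega(S\setminus\{j\})\ge(1-\la/|S|)\omega(S)$.

Let $X$ have the law $\nu$ conditioned on this affine space. Then $X\ne0$, and $\Prob(X_j=1)\le\la/|S|\le2\la/D$ for each $j\in S$. In particular $X$ has weight at most $2\la$ with probability at least $\frac12$. Form $J\subseteq S$ by including each element independently with probability $1/(4\la)$. A set of size between $1$ and $2\la$ meets $J$ in exactly one point with probability at least $1/(8\la)$. So we can fix $J$ such that the support of $X$ meets $J$ in exactly one point with probability at least $1/(16\la)$.

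Let $\nu'$ be the law of the vector obtained from $X$ by setting the coordinates outside $J$ to zero. Then $\sum_j\nu'(\e_j)\ge1/(16\la)$ and $\nu'(\e_j)\le2\la/D$. So Proposition~\ref{flat} applies to $\nu'$ with $K=23\la^{3/2}$.
\end{proof}

\section{Constructing a minor}\label{consec}

This section is independent of lattices. Let $V$ be a finite vector space over $\F$, and let $h_1,\dots,h_M\in V$ and $h_0=0$. We say that $j\in[M]$ is \emph{isolated} modulo a subspace $F\le V$ if $h_j+h_i\notin F$ for all $i\in\{0,\dots,M\}\setminus\{j\}$. Our aim is the following result.

\begin{propn}\label{cons}
Fix $0<\delta<1$, and suppose $p$ is a probability distribution on $V$ such that the following hold.
\begin{enumerate}
\item $p(0)\ge\exp(-M^{1-\delta})$.
\item For each $F\le V$, all but at most $16\dim F$ elements of $[M]$ are isolated modulo $F$.
\item For each $x\in V$ and $j\in[M]$ there is $j^*(x)\in\{0,\dots,M\}\setminus\{j\}$ with $p(x+h_j+h_{j^*(x)})\ge M^{-3}p(x)$.
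\end{enumerate}
If $M$ is sufficiently large in terms of $\delta$, then $p$ has a minor $\nu$ on $\F^D$ with $D\ge c_2M^{1-\delta}$ and $\nu(\e_j)\ge M^{-c_3}$ for all $j\in[D]$. Here $c_2,c_3>0$ depend only on $\delta$.
\end{propn}

For the rest of the section we assume these hypotheses and fix the indices $j^*(x)$. We put
\[
L=M^{1-\delta},\qquad\kappa=10^{-6}.
\]
Asymptotic notation refers to $M\to\infty$ with $\delta$ fixed.

\subsection{Choosing coordinates}

For $A\subseteq[M]$ let $V(A)$ be the span of the $h_j$ with $j\in A$, and let
\[
K(A)=\{j\in A\mid h_j\notin V(A\setminus\{j\})\}.
\]
If $x\in V(A)$ is written in terms of these spanning vectors, then the coefficient $x_j$ of $h_j$ is well-defined for $j\in K(A)$, and depends linearly on $x$. We write $x_J=(x_j)_{j\in J}$ for $J\subseteq K(A)$, and $|x|$ for the number of $j\in K(A)$ with $x_j=1$. We say that $j$ is \emph{mobile} for $(x,A)$ if $j\in K(A)$ and $j^*(x)\in A\cup\{0\}$.

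\begin{lemma}\label{coords}
For large $M$ there is $A\subseteq[M]$ with the following property. If $X$ has the law $p$ conditioned on $V(A)$, then $\E|X|\le L/\kappa$, and the expected number of mobile indices for $(X,A)$ is at least $4\kappa M$.
\end{lemma}

\begin{proof}
Let $\mu_\theta(A)=\theta^{|A|}(1-\theta)^{M-|A|}$ and $Z(\theta)=\sum_A\mu_\theta(A)p(V(A))$, so that $e^{-L}\le Z(\theta)\le1$. Consider the random pair $(X,A)$ which takes each value $(x,A)$ with $x\in V(A)$ with probability $p(x)\mu_\theta(A)/Z(\theta)$. Since $|x|$ counts the $j\in A$ for which $x\notin V(A\setminus\{j\})$, the Margulis--Russo formula for the increasing events $\{A\mid x\in V(A)\}$ gives $\E|X|=\theta Z'(\theta)/Z(\theta)$. The integral of this expression with respect to $\log\theta$ over $\frac1{200}\le\theta\le\frac1{100}$ is at most $L$. So we can fix $\theta$ in this interval with $\E|X|\le2L$.

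The law of $A$ is bounded by $e^L\mu_\theta$, so by Chernoff's inequality $|A|\le M/64$ with probability $1-o(1)$. By hypothesis (2), the expected number of indices which are isolated modulo $V(A)$ is at least $M/2$.

Fix $x$ and $j$. If $x\in V(A)$ and $j$ is isolated modulo $V(A)$, let $A'=(A\cup\{j,j^*(x)\})\setminus\{0\}$. Then $x\in V(A')$, and $j$ is mobile for $(x,A')$ because $h_j\notin V(A)+\{0,h_{j^*(x)}\}$. Moreover $\mu_\theta(A')\ge\theta^2\mu_\theta(A)$, and the map $A\mapsto A'$ is at most two-to-one because $j\notin A$. Hence the number $m(X,A)$ of mobile indices has mean at least $\theta^2M/4\ge6\kappa M$.

So $m(X,A)-\kappa M|X|/L$ has mean at least $4\kappa M$. Choose a value of $A$ for which its conditional mean is at least $4\kappa M$. Since $m(X,A)\le M$, both assertions follow.
\end{proof}

From now on we fix $A$ and $X$ as in Lemma~\ref{coords}, and put $K=K(A)$. Then $4\kappa M\le|K|\le M$.

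\subsection{Revealing coordinates}

We reveal the coordinates of $X$ in random order. This use of conditioning to weaken correlations is modelled on the pinning arguments of Montanari \cite{mon} and Raghavendra and Tan \cite{rt}.

Order $K$ uniformly at random, independently of $X$, and let $J_r$ consist of the first $r$ elements. For $T\subseteq K$ define
\[
\pi_r(T)=\Prob(X_j=1\text{ for all }j\in T\mid J_r,X_{J_r}).
\]
For fixed $T$ this is a martingale in $r$. Call $j\in K$ \emph{active} at time $r$ if $\pi_r(\{j\})>1/L$, and let $\alpha_r$ be the expected proportion of elements of $K$ which are active at time $r$. Put $R=\lfloor\kappa|K|\rfloor$. Proposition~\ref{cons} follows immediately from the next two lemmas.

\begin{lemma}\label{few}
If $\alpha_r\le\kappa$ for some $r\le R$, then the conclusion of Proposition~\ref{cons} holds.
\end{lemma}

\begin{proof}
Let $I$ be the set of elements of $K\setminus J_r$ which are not active at time $r$. Form $J'\subseteq I$ by including each element independently with probability $\theta=\kappa M^{-\delta}/4$. Call $j$ \emph{useful} if
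\[
j\in J',\qquad j\text{ is mobile for }(X,A),\qquad j^*(X)\notin J_r\cup J',\qquad X_{J'}=0.
\]
Take $j\in K$ uniformly at random, independently of everything else. It is mobile with probability at least $4\kappa$. Each of the events that $j\in J_r$, that $j^*(X)\in J_r$, and that $j$ is active has probability at most $\kappa$. So with probability at least $\kappa$, the index $j$ is mobile and lies in $I$, and $j^*(X)\notin J_r$. Furthermore
\[
\Prob(j\in I,\ X_j=1)\le1/L,\qquad\Prob(j^*(X)\in J')\le\theta,\qquad\Prob(X_{J'\setminus\{j\}}\ne0)\le\theta M/L=\kappa/4.
\]
None of these events involves the choice of whether to put $j$ in $J'$. So for large $M$, the index $j$ is useful with probability at least $\theta\kappa/2$. The expected number of useful indices is therefore at least $\frac12\kappa^3M^{1-\delta}$.

Fix values of $J_r$, $y=X_{J_r}$ and $J'$ for which the conditional expectation is at least this large. The conditional law of $X$ is $p$ conditioned on the affine subspace $Y=\{x\in V(A)\mid x_{J_r}=y\}$. There are $D\ge\frac12\kappa^3M^{1-\delta}-1$ indices $j$ which are useful with conditional probability at least $1/M$.

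Take one of these indices $j$. If $j$ is useful for $x\in Y$, put $x'=x+h_j+h_{j^*(x)}$. Then $x'\in V(A)$, and the coordinates of $x'$ differ from those of $x$ precisely at $\{j,j^*(x)\}\cap K$. So $x'\in Y$ and $x'_{J'}=\e_j$. The map $x\mapsto x'$ is at most $M$-to-one and $p(x')\ge M^{-3}p(x)$, so $X_{J'}=\e_j$ with conditional probability at least $M^{-5}$. Projecting onto the $D$ chosen coordinates gives the required minor.
\end{proof}

In the other case we use blocks of coordinates in place of single coordinates.

\begin{lemma}\label{many}
If $\alpha_r>\kappa$ for all $r\le R$, then the conclusion of Proposition~\ref{cons} holds.
\end{lemma}

\begin{proof}
Fix an even integer $b>4/\delta$, and put $\tau=(2L)^{-b}$. Say that $j$ \emph{obstructs} $T$ at time $r$ if $j$ is active at time $r$, $\pi_r(T)\ge\tau$, and $\pi_r(T\cup\{j\})<\frac12\pi_r(T)\pi_r(\{j\})$.

\medskip\noindent\textbf{Claim 1.} For fixed $T\subseteq K$ and an independent uniformly random $j\in K$,
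\[
\sum_{r=0}^R\Prob(j\text{ obstructs }T\text{ at time }r)\le30L\log(2/\tau).
\]

Let $\rho_r=(\tau+\pi_{r+1}(T))/(\tau+\pi_r(T))$. Then $\E\rho_r=1$, and the product of the $\rho_r$ is at least $\tau/2$. So
\[
\sum_{r=0}^R\E(\rho_r-1-\log\rho_r)\le\log(2/\tau),
\]
and each variable $\rho_r-1-\log\rho_r$ is non-negative. Suppose that the $(r+1)$th element of $K$ obstructs $T$ at time $r$. With conditional probability greater than $1/L$ the corresponding coordinate of $X$ is $1$. In that case $\pi_{r+1}(T)<\frac12\pi_r(T)$, so $\rho_r\le\frac34$ and $\rho_r-1-\log\rho_r\ge\frac1{30}$. This proves the inequality with the $(r+1)$th element in place of $j$. That element is uniform in $K\setminus J_r$, and no element of $J_r$ obstructs $T$ at time $r$, so the claim follows.

\medskip\noindent\textbf{Claim 2.} There is a multiple $r$ of $b$ with $R/2\le r\le R$ such that $\pi_r(J_{r+b}\setminus J_r)\ge\tau$ with probability at least $\kappa^b-o(1)$.

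Take $j_1,\dots,j_b\in K$ uniformly and independently of each other and of everything else. The bound in Claim 1 is $o(M)$, while the number of available values of $r$ is of order $M$. So we can choose $r$ such that, with probability $1-o(1)$, there is no $0\le s<b$ for which $j_{s+1}$ obstructs $\{j_1,\dots,j_s\}$ at time $r$. By Jensen's inequality, all the $j_s$ are active with probability at least $\kappa^b$. When both these events occur, induction on $s$ gives $\pi_r(\{j_1,\dots,j_s\})\ge(2L)^{-s}$ for $s\le b$.

The $j_s$ are distinct with probability $1-o(1)$. If $j_s$ is active and lies in $J_r$ then $X_{j_s}=1$, which has probability $\E|X|/|K|=o(1)$. So with probability at least $\kappa^b-o(1)$, the set $T=\{j_1,\dots,j_b\}$ is a $b$-subset of $K\setminus J_r$ with $\pi_r(T)\ge\tau$. Conditioned on being a $b$-subset of $K\setminus J_r$, the set $T$ is uniform among such subsets, as is $J_{r+b}\setminus J_r$. This proves the claim.

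\medskip
Fix this $r$, and divide $J=J_{r+b}$ into $D_0=r/b+1$ consecutive \emph{blocks} of size $b$. For a given ordering let $g$ be the law of $y=X_J$. Write $\mathbf 1_T$ for the indicator vector of a block $T$, and let $U\le\F^J$ be the span of these vectors. Call a block $T$ \emph{good} if $g(y+\mathbf 1_T)\ge\tau g(y)$.

\medskip\noindent\textbf{Claim 3.} For large $M$, with probability at least $\kappa^b/4$ there are at least $\kappa^bD_0/4$ good blocks.

The last block $T$ is good if $y$ vanishes on $T$ and $\pi_r(T)\ge\tau$. The first condition fails with probability at most $b\,\E|X|/|K|=o(1)$. So by Claim 2 the last block is good with probability at least $\kappa^b/2$. By symmetry the same holds for every block, and the claim follows.

\medskip\noindent\textbf{Claim 4.} With probability $1-o(1)$ we have $g(y)\ge\frac12g(y+U)$.

Call a vector in $\F^J$ \emph{light} if it has fewer than $b/2$ non-zero entries in each block. By Markov's inequality, $|X|\le M^{1-\delta/2}$ with probability $1-o(1)$. Given any such value of $X$, the probability that $y$ is not light is at most
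\[
D_0\,2^b(|X|/|K|)^{b/2}=O(M^{1-b\delta/4})=o(1).
\]
Each coset of $U$ contains at most one light vector. If this vector has less than half the mass of its coset, then it has less mass than the non-light vectors in that coset. Summing over cosets and averaging over orderings, we see that the claim fails with probability at most twice the probability that $y$ is not light.

\medskip
Now fix an ordering and a value of $y$ with $g(y)>0$ for which the events in Claims 3 and 4 both occur. Condition $p$ on $\{x\in V(A)\mid x_J\in y+U\}$, and map $x$ to the coefficients of the good blocks in $x_J-y\in U$. This gives a minor $\nu$ on $\F^D$, where $D\ge\kappa^bD_0/4$ is at least a constant multiple of $M$, and $\nu(\e_j)\ge\tau/2\ge M^{-b-1}$ for every $j$.
\end{proof}

\section{Proofs of the main results}\label{proofsec}

\subsection{Sums of anticommuting Pauli operators}

\begin{proof}[Proof of Theorem~\ref{maineig}]
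We may assume $\ep<1$. Suppose for a contradiction that $t=\|v\|^2<n^{1-\ep}$. Applying an element of the Clifford group to $v$ and conjugating the Pauli operators by the same element, we may assume by Theorem~\ref{maininv} that $p_v(0)\ge(2t)^{-c_0t}$.

Let $a_j$ be the shift of $P_j$, and consider the subsets $S\subseteq[n]$ of even size with $\sum_{j\in S}a_j=0$. The corresponding products $\prod_{j\in S}P_j$ are diagonal matrices, so they commute. As the $P_j$ anticommute, any two of these subsets have even intersection. So the subsets form a self-orthogonal code, which has dimension at most $n/2$. Hence $a_1,\dots,a_n$ span a space of dimension at least $n/2-1$.

For $E\le\F^k$ let $\mu(E)$ be the number of cosets of $E$ which meet $\{0,a_1,\dots,a_n\}$. Among the subspaces containing the shifts of $P$ and $P'$, choose $E$ to minimise $\mu(E)+8\dim E$. Then $8\dim E\le n+17$. Put $V=\F^k/E$, and let $h_1,\dots,h_M$ be the distinct non-zero images of the $a_j$ in $V$. Since $M\ge n/2-1-\dim E$, we have $n/4\le M\le n$ for large $n$. Let $p$ be the image of $p_v$ on $V$. We check the three hypotheses of Proposition~\ref{cons} with $\delta=\ep/2$.

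\begin{enumerate}
\item For large $n$ we have $c_0t\log2t\le M^{1-\delta}$, so $p(0)\ge p_v(0)\ge\exp(-M^{1-\delta})$.

\item Let $F\le V$. By the choice of $E$, the $M+1$ vectors $h_0,\dots,h_M$ occupy at least $M+1-8\dim F$ cosets of $F$. A coset containing $s\ge2$ of them lowers the number of occupied cosets by $s-1\ge s/2$. So at most $16\dim F$ indices fail to be isolated.

\item For $0\le i\le M$ let $u_i$ be the sum of those $P_j$ whose shift has image $h_i$, except that we subtract $\alpha P+\alpha'P'$ when $i=0$. The operator norms of the $u_i$ add up to at most $3n$. For $j\ge1$ the operator $u_j$ is Hermitian, and $u_j^2$ is a positive integer, namely the number of its terms. For $x\in V$ let $v_x$ be the component of $v$ supported on the coset $x$. The component of the equation $\sum_iu_iv=0$ on the coset $x+h_j$ is
\[
u_jv_x=-\sum_{i\ne j}u_iv_{x+h_j+h_i}.
\]
Since $\|u_jv_x\|\ge\|v_x\|$, there is $i\ne j$ with $\|v_{x+h_j+h_i}\|\ge\|v_x\|/(3n)$. For large $n$ this gives $p(x+h_j+h_i)\ge M^{-3}p(x)$.
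\end{enumerate}

So $p$, and hence $p_v$, has a minor as in Proposition~\ref{cons}. By Corollary~\ref{excl},
\[
n^{1-\ep/2}=O\bigl((\log n)^{15}\,t\bigr),
\]
with an implied constant depending only on $\ep$. This is a contradiction for large $n$.
\end{proof}

\subsection{Gow lattices}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ and $m>0$ be as in Theorem~\ref{classn}, and put $k=\lfloor n/2\rfloor+1$, so that $2^k=4N$. The Jordan--Wigner construction gives $2k+1\ge n+2$ pairwise anticommuting Pauli operators on $\C^{2^k}$; let $P_1,\dots,P_{n+2}$ be $n+2$ of them. Put
\[
u=P_1+\dots+P_n,\qquad w=P_{n+1}+P_{n+2},\qquad s_j=\tfrac12(P_j-P_{j+1})(P_{n+1}-P_{n+2})\quad(1\le j<n).
\]
The elements $\gamma_j=P_j(P_{n+1}-P_{n+2})/\sqrt2$ for $j\in[n]$ anticommute and have square $-1$, and $s_j=(\gamma_j-\gamma_{j+1})/\sqrt2$. This is Schur's Clifford algebra construction \cite{hh}: the $s_j$ define a unitary representation of $\hsss n^+$, and the $\ii s_j$ one of $\hsss n^-$, in which every composition factor is a basic spin module. So $G$ acts on $\C^{2^k}$. It preserves $\B_k$, because by Lemma~\ref{bwops}(1) each of the two bracketed factors in $s_j$ maps $\B_k$ into $\varpi\B_k$.

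We now define two operators $\Theta_1$ and $\Theta_2$.
\begin{itemize}
\item If $n=m^2$, let $\Theta_1=u/m$ and $\Theta_2=\ii P_{n+1}P_{n+2}$.
\item If $n=2m^2$, let $\Theta_1=\ii uw/(2m)$, and let $\Theta_2$ be a Pauli operator proportional to $P_1\cdots P_{n+2}$.
\end{itemize}
We have $u^2=n$ and $w^2=2$. The operators $u$ and $w$ anticommute with each other, with each $P_j-P_{j+1}$ for $j<n$, and with $P_{n+1}-P_{n+2}$. Also $\haaa n$ acts by multiples of even products of the $P_j-P_{j+1}$. It follows that in both cases $\Theta_1$ and $\Theta_2$ are commuting Hermitian involutions which commute with $G$. Each of $\Theta_1$, $\Theta_2$, $\Theta_1\Theta_2$ is a linear combination of products of the $P_j$ which anticommute with some $P_i$, and so has trace zero. Hence
\[
\Pi=\tfrac14(1+\Theta_1)(1+\Theta_2)
\]
is the orthogonal projection onto a submodule $S$ of dimension $N$, defined over $\Q(\ii)$. So $S$ is one of the two basic spin modules of $G$. These two modules differ by the sign character or by an automorphism of $G$, and neither operation changes $\La$ as a Euclidean lattice. We may therefore assume that $S\cong\La\otimes\C$.

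Let $\Gamma=\B_k\cap S$, which is a $G$-stable $\Z[\ii]$-lattice spanning $S$. As $\Z[\ii]$ is a principal ideal domain, there is a $G$-embedding of $\Gamma$ in $\La\otimes\Z[\ii]$ whose image is non-zero modulo every prime of $\Z[\ii]$. By Thompson's condition the embedding is surjective modulo every prime, so it is an isomorphism. By Schur's lemma the Hermitian form on $\Gamma$ is $\la$ times the form induced from $\La$, for some $\la>0$. Since $\La$ is unimodular, and $x+\ii y$ has norm $(x,x)+(y,y)$ for $x,y\in\La$, we have
\begin{equation}\label{scale}
\Gamma^*=\la^{-1}\Gamma,\qquad\min\Gamma=\la\min\La.
\end{equation}

The lattice $\Gamma$ is primitive in $\B_k$, so $\Gamma^*=\Pi\B_k^*=\varpi^k\Pi\B_k$. Thus
\begin{equation}\label{proj}
\Pi\B_k=\varpi^{-k}\la^{-1}\Gamma.
\end{equation}
The operator $8m\Pi$ is a $\Z[\ii]$-linear combination of Pauli operators, so $8m\Pi\B_k\subseteq\Gamma$. Comparing with \eqref{proj}, we get
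\begin{equation}\label{labound}
\la\le8m\,2^{-k/2}=4m/\sqrt N\le4\sqrt{n/N}.
\end{equation}

Some vector $\Pi\delta_x$ is non-zero, and it has length at most $1$. So \eqref{scale} and \eqref{proj} give $2^{-k}\la^{-1}\min\La\le1$, and by \eqref{labound}
\[
\min\La\le4N\la\le16\sqrt{nN}.
\]

Finally, every $v\in\Gamma$ satisfies $\Theta_1v=v$. This gives $uv=mv$ if $n=m^2$, and $uv=\ii m(P_{n+1}+P_{n+2})v$ if $n=2m^2$. Theorem~\ref{maineig}, with $\ep/2$ in place of $\ep$, shows that $\min\Gamma\ge n^{1-\ep/2}$ for large $n$. By \eqref{scale} and \eqref{labound},
\[
\min\La\ge\tfrac14n^{(1-\ep)/2}\sqrt N\ge n^{1/2-\ep}\sqrt N
\]
for large $n$. The last statement of the theorem follows because $n=2\log_2N+O(1)$.
\end{proof}

\begin{thebibliography}{GGMT}

\bibitem[BDH]{bdh} Z.~Bao, P.~van Dordrecht \& J.~Helsen, `Tolerant testing of stabilizer states with a polynomial gap via a generalized uncertainty relation', \textit{Proceedings of STOC 2025}; arXiv:2410.21811.

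\bibitem[BW]{bw} E.~Barnes \& G.~Wall, `Some extreme forms defined in terms of Abelian groups', \textit{J.\ Austral.\ Math.\ Soc.}\ \textbf{1} (1959), 47--63.

\bibitem[CHHY]{chhy} Y.~Cao, S.~Hu, H.~Huang \& M.~Yang, `The norm spectrum of Barnes--Wall lattices below twice the minimum', arXiv:2610.15288.

\bibitem[CHLT]{chlt} E.~Chattopadhyay, P.~Hatami, S.~Lovett \& A.~Tal, `Pseudorandom generators from the second Fourier level and applications to AC0 with parity gates', \textit{Proceedings of ITCS 2019}.

\bibitem[FM]{fm} M.~Fayers \& L.~Morotti, `Representations of symmetric and alternating groups and their double covers that remain irreducible modulo every prime', arXiv:2311.03894.

\bibitem[Gow]{gow} R.~Gow, `Unimodular integral lattices associated with the basic spin representations of $2A_n$ and $2S_n$', \textit{Bull.\ London Math.\ Soc.}\ \textbf{21} (1989), 257--262.

\bibitem[GGMT]{ggmt} W.~T.~Gowers, B.~Green, F.~Manners \& T.~Tao, `On a conjecture of Marton', \textit{Ann.\ of Math.}\ \textbf{201} (2025), 515--549.

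\bibitem[Gri]{gri} R.~Griess, `Midwest cousins of Barnes--Wall lattices', arXiv:0901.0970.

\bibitem[Gro]{gr} B.~Gross, `Group representations and lattices', \textit{J.\ Amer.\ Math.\ Soc.}\ \textbf{3} (1990), 929--960.

\bibitem[HH]{hh} P.~Hoffman \& J.~Humphreys, \textit{Projective representations of the symmetric groups}, Oxford University Press, 1992.

\bibitem[KaS]{kas} A.~R.~Kalra \& P.~Sinha, `Stabilizer ranks, Barnes Wall lattices and magic monotones', arXiv:2503.04101.

\bibitem[KP]{kp} A.~Kleshchev \& A.~Premet, `The globally irreducible representations of symmetric groups', \textit{Proc.\ Amer.\ Math.\ Soc.}\ \textbf{128} (2000), 647--655.

\bibitem[KlS]{ks} V.~Kliuchnikov \& S.~Sch\"onnenbeck, `Stabilizer operators and Barnes--Wall lattices', arXiv:2404.17677.

\bibitem[LST]{lst} W.~Lempken, B.~Schr\"oder \& P.~H.~Tiep, `Symmetric squares, spherical designs, and lattice minima', \textit{J.\ Algebra} \textbf{240} (2001), 185--208.

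\bibitem[Mo]{mon} A.~Montanari, `Estimating random variables from random sparse observations', \textit{European Trans.\ Telecommun.}\ \textbf{19} (2008), 385--403.

\bibitem[NRS]{nrs} G.~Nebe, E.~Rains \& N.~Sloane, `The invariants of the Clifford groups', \textit{Des.\ Codes Cryptogr.}\ \textbf{24} (2001), 99--121.

\bibitem[PR]{pr} B.~Poonen \& E.~Rains, `Random maximal isotropic subspaces and Selmer groups', \textit{J.\ Amer.\ Math.\ Soc.}\ \textbf{25} (2012), 245--269.

\bibitem[RT]{rt} P.~Raghavendra \& N.~Tan, `Approximating CSPs with global cardinality constraints using SDP hierarchies', \textit{Proceedings of SODA 2012}, 373--387.

\bibitem[Sm]{smo} R.~Smolensky, `Algebraic methods in the theory of lower bounds for Boolean circuit complexity', \textit{Proceedings of STOC 1987}, 77--82.

\bibitem[Th]{th} J.~Thompson, `Finite groups and even lattices', \textit{J.\ Algebra} \textbf{38} (1976), 523--524.

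\bibitem[T1]{t1} P.~H.~Tiep, `Basic spin representations of $2S_n$ and $2A_n$ as globally irreducible representations', \textit{Arch.\ Math.}\ \textbf{64} (1995), 103--112.

\bibitem[T2]{t2} P.~H.~Tiep, `Globally irreducible representations of finite groups and integral lattices', \textit{Geom.\ Dedicata} \textbf{64} (1997), 85--123.

\end{thebibliography}

\end{document}
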